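\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cw}{\mathbb{C}_{\omega}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The Cahn-Hilliard equation on conic manifolds]{A short proof of smoothing and global existence for the Cahn-Hilliard equation on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58; 35K65; 35K90; 35R01}
\keywords{Cahn-Hilliard equation, conic manifolds, Mellin-Sobolev spaces, maximal regularity.}

\begin{abstract}
Lopes and Roidos proved that maximal $L^q$-regular solutions of the Cahn-Hilliard equation on a conic manifold are smooth for positive times, and are global in dimensions two and three. We give a short proof of their theorem. Smoothness is read off from a pair of second order equations, and global existence from one Lyapunov functional that controls the $L^2$-norm of the Laplacian of the solution. The additional restriction on the weight in their global result is not needed.
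\end{abstract}

\maketitle

\section{Introduction}

Let $\B=(\mathcal B,g)$ be a conic manifold of dimension $n+1\ge2$. Thus $\mathcal B$ is a smooth compact manifold with boundary, and $g$ is a Riemannian metric on its interior $\B^\circ$ which equals $dx^2+x^2h(x)$ on a collar $[0,1)\times\partial\mathcal B$. The metrics $h(x)$ on $\partial\mathcal B$ are smooth and nondegenerate up to $x=0$. With $\Delta$ the Laplacian of $g$, the Cahn-Hilliard equation reads
\begin{equation}\label{CH}
u'+\Delta^2u=\Delta(u^3-u),\qquad u(0)=u_0 .
\end{equation}

Denote by $0=\lambda_0>\lambda_1>\cdots$ the distinct eigenvalues of $\Delta_{h(0)}$, and by $\Gamma$ the nonempty open interval of weights $\gamma$ with
$$
\frac{n-3}{2}<\gamma<\min\Big\{-1+\sqrt{\Big(\frac{n-1}{2}\Big)^2-\lambda_1},\ \frac{n+1}{2}\Big\}.
$$
A \emph{triple} will always mean $\kappa=(s,p,\gamma)$ with $s\ge0$, $1<p<\infty$ and $\gamma\in\Gamma$. It is \emph{admissible} if $s+2>\frac{n+1}{p}$. For each triple put
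$$
X_0^\kappa=\cH_p^{s,\gamma},\qquad X_1^\kappa=\cH_p^{s+2,\gamma+2}\oplus\Cw,\qquad X_2^\kappa=\{v\in X_1^\kappa\mid\Delta v\in X_1^\kappa\}.
$$
Here $\cH_p^{s,\gamma}$ is the Mellin-Sobolev space on $\B$, and $\Cw$ is a finite dimensional space of functions that are locally constant near the tips; see Section \ref{spaces}. We take $X_1^\kappa$ as the domain of the Laplacian in $X_0^\kappa$, so that $X_2^\kappa$ is the domain of the bi-Laplacian.

\begin{theorem}\label{main}
Let $\kappa=(s,p,\gamma)$ be admissible, let $2<q<\infty$ or $p=q=2$, and put $Z_q=(X_2^\kappa,X_0^\kappa)_{\frac1q,q}$.

{\em (i)} There is a finite dimensional space $\cE_{\Delta^2,\gamma}$, determined by $h(\cdot)$ and $\gamma$ and described in Lemma \ref{domain}, such that for all $\varepsilon>0$
\begin{gather}
\cH_p^{s+4,\gamma+4}\oplus\Cw\oplus\cE_{\Delta^2,\gamma}\emb X_2^\kappa\emb\cH_p^{s+4,\gamma+4-\varepsilon}\oplus\Cw\oplus\cE_{\Delta^2,\gamma},\label{bilap}\\
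\cH_p^{s+4-\frac4q+\varepsilon,\gamma+4-\frac4q+\varepsilon}\oplus\Cw\emb Z_q .\label{data}
\end{gather}

{\em (ii)} For every $u_0\in Z_q$ there are a $T>0$ and exactly one solution
\begin{equation}\label{MR}
u\in W^{1,q}(0,T;X_0^\kappa)\cap L^q(0,T;X_2^\kappa)
\end{equation}
of \eqref{CH}. It satisfies
\begin{equation}\label{smooth}
u\in\bigcap_{r\ge0}C^\infty\big((0,T);X_2^{(r,p,\gamma)}\big)\emb\bigcap_{\varepsilon>0}C^\infty\big((0,T);\cH_p^{\infty,\gamma+4-\varepsilon}\oplus\Cw\oplus\cE_{\Delta^2,\gamma}\big)
\end{equation}
and
\begin{equation}\label{cont}
u\in\begin{cases}
\bigcap_{\varepsilon>0}C\big([0,T];\cH_p^{s+4-\frac4q-\varepsilon,\gamma+2+\delta_0(1-\frac2q)}\oplus\Cw\big)&\text{if }q>2,\\[2pt]
C\big([0,T];\cH_2^{s+2,\gamma+2}\oplus\Cw\big)&\text{if }p=q=2.
\end{cases}
\end{equation}
Both spaces in \eqref{cont} embed into $C([0,T];C(\B))$. The number $\delta_0>0$ depends only on $h(\cdot)$ and $\gamma$. If $h$ is constant, the asymptotics in $\cE_{\Delta^2,\gamma}$ and $\delta_0$ are determined by $\gamma$ and the spectrum of $\Delta_h$.

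{\em (iii)} If $n\in\{1,2\}$ and $u_0$ is real valued, then {\em (ii)} holds for every $T>0$, and $u$ is bounded on $[0,\infty)\times\B$.
\end{theorem}

This is the main theorem of Lopes and Roidos \cite[Theorem 1.1]{LR1}, with a somewhat stronger part (iii). They also work with real data, but they require $\gamma<-\frac12$ for $n=1$ and $\gamma<-\frac14$ for $n=2$, and their bounds depend on $T$.

{\em The method}. In terms of the chemical potential $\mu=-\Delta u+u^3-u$, the equation becomes
\begin{equation}\label{system}
\Delta u=u^3-u-\mu,\qquad\Delta\mu=u'.
\end{equation}
A solution is smooth in time by construction. Hence both right hand sides in \eqref{system} are as regular in space as $u$ and $\mu$, and second order elliptic regularity moves the solution from one admissible triple to any other. Global existence therefore has to be checked for one triple only. For $s=0$, $p=2$ and $\gamma\le0$ it suffices to bound $u$ and $\Delta u$ in $L^2(\B)$. This bound holds because the free energy plus $2\|\nabla\mu\|_{L^2}^2$ does not increase.

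{\em Related work}. Short time solutions were constructed by Roidos and Schrohe \cite{RS1,RS2}, who also treated the nonlinearity by means of the algebra property of Mellin-Sobolev spaces. Schrohe's survey \cite{Sch} simplifies the short time theory and refers to \cite{LR1,LR2} for global existence. The paper \cite{LR2} on attractors simplifies the Green formula of \cite{LR1}, and takes global existence from there with the same restriction on $\gamma$.

The global argument in \cite{LR1} starts from the energy and derives a weighted first order estimate, which causes the restriction on $\gamma$. It then identifies domains of fractional powers of the Laplacian, and reaches a bound of order above three through the moment inequality and a singular Gr\"onwall lemma. Proposition \ref{apriori} replaces all of these steps by integrations by parts. Proposition \ref{smoothing} replaces both the Banach scale argument for smoothing and the separate comparison of existence times. The results on cone operators that we quote are linear, and are inputs to \cite{LR1} as well.

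The idea of reducing to $s=0$, $p=2$ through smoothing comes from \cite{LR1}, as does the use of \eqref{reit} below. Estimating $\nabla\mu$, that is, $u'$ in $H^{-1}$, by differentiating the equation in time is a standard device on Euclidean domains; see for instance \cite{EKZ,MZ}. Its advantage on a conic manifold is that it needs no weights, and no Sobolev or Poincar\'e inequality.

\subsection*{Notation}
Banach spaces are complex. We write $(\cdot,\cdot)_{\theta,q}$ and $[\cdot,\cdot]_\theta$ for real and complex interpolation. As in \cite{LR1}, a sum written with $\oplus$ need not be direct. Integrals over $\B$ refer to the Riemannian measure, and $\|\cdot\|$ without a subscript is the norm of $L^2(\B)$.

\section{Semilinear parabolic problems}\label{abstract}

Let $A$ be a closed densely defined operator in a UMD space $X_0$, and put $X_j=\cD(A^j)$ for $j=1,2$. Assume that, for some $\phi<\frac\pi8$,
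\begin{equation}\label{bip}
\begin{aligned}
\|(\lambda-A)^{-1}\|_{\mathcal L(X_0)}&\le C(1+|\lambda|)^{-1}&&\text{if }\lambda=0\text{ or }|\arg\lambda|\ge\phi,\\
\|A^{it}\|_{\mathcal L(X_0)}&\le Ce^{\phi|t|}&&\text{if }t\in\mathbb R.
\end{aligned}
\end{equation}
Then $B=A^2$ satisfies \eqref{bip} with $2\phi$ in place of $\phi$, and $B^{1/2}=A$; see \cite[Section 3.1]{Ha}. We use three standard consequences.

First, $-B$ generates an analytic semigroup, and there is an $M\ge1$ with
\begin{equation}\label{semigroup}
\|e^{-zB}\|_{\mathcal L(X_1)}\le M,\qquad\|e^{-zB}\|_{\mathcal L(X_0,X_1)}\le M|z|^{-1/2}\qquad\text{for }|\arg z|\le\tfrac\pi4 .
\end{equation}

Second, $X_1=[X_0,X_2]_{1/2}$ by \cite[(I.2.9.8)]{Am}. Put $Z_q=(X_2,X_0)_{\frac1q,q}$. The reiteration theorem and \cite[Corollary 4.37]{Lu} give, respectively,
\begin{equation}\label{reit}
Z_q=(X_2,X_1)_{\frac2q,q}\quad\text{if }q>2,\qquad Z_2=X_1\quad\text{if $X_0$ is a Hilbert space}.
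\end{equation}
In both cases $Z_q\emb X_1$.

Third, $B$ has maximal $L^q$-regularity by the Dore-Venni theorem \cite{DV}. That is, for $u_0\in Z_q$ and $f\in L^q(0,T;X_0)$, the function $e^{-tB}u_0+\int_0^te^{-(t-r)B}f(r)\,dr$ is the unique solution of $u'+Bu=f$, $u(0)=u_0$, in the space
\begin{equation}\label{trace}
W^{1,q}(0,T;X_0)\cap L^q(0,T;X_2)\emb C([0,T];Z_q);
\end{equation}
see \cite[Section III.4.10]{Am}.

Now let $G:X_1\to X_0$ be a continuous polynomial. A \emph{solution} of
\begin{equation}\label{ACP}
u'+Bu=G(u)
\end{equation}
on an interval $I$ is a function in $C(I;X_1)\cap C^\infty(I^\circ;X_2)$ that satisfies \eqref{ACP} on the interior $I^\circ$. The next result is classical; compare \cite[Sections 3.3 and 3.4]{He}. Running the usual fixed point argument in complex time gives existence and smoothness together.

\begin{proposition}\label{local}
{\em (i)} For every $u_0\in X_1$ there is a unique maximal solution $u$ of \eqref{ACP} with $u(0)=u_0$, defined on an interval $[0,T_{\max})$. If $u$ is bounded in $X_1$, then $T_{\max}=\infty$.

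{\em (ii)} If $u_0\in Z_q\emb X_1$ and $T<T_{\max}$, then $u$ is the only function in the space on the left of \eqref{trace} that satisfies \eqref{ACP} and $u(0)=u_0$.
\end{proposition}

\begin{proof}
(i) Let $\|u_0\|_{X_1}\le R$. Let $K\ge1$ be both a bound and a Lipschitz constant for $G$ on the ball of radius $MR+1$. Put $\tau=(4MK)^{-2}$ and $\Sigma=\{z\mid|z|\le\tau,\ |\arg z|\le\frac\pi4\}$. Consider the continuous maps $v$ from $\Sigma$ to this ball that are holomorphic in the interior of $\Sigma$, with the supremum metric, and define
$$
\Phi v(z)=e^{-zB}u_0+z\int_0^1e^{-(1-\sigma)zB}G(v(\sigma z))\,d\sigma .
$$
By \eqref{semigroup}, $\Phi v$ is again continuous on $\Sigma$ and holomorphic in the interior. The last term has norm at most $2MK\tau^{1/2}=\frac12$, and $\Phi$ has Lipschitz constant at most $\frac12$. So $\Phi$ has a fixed point $u$.

On $[0,\tau]$ this function is a \emph{mild solution}, meaning that it is continuous in $X_1$ and
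$$
u(t)=e^{-tB}u_0+\int_0^te^{-(t-r)B}G(u(r))\,dr .
$$
Hence $u(t)-u_0+B\int_0^tu\,dr=\int_0^tG(u)\,dr$. Since $u\in C^\infty((0,\tau);X_1)$, we may apply $B^{-1}$ and differentiate. This gives $u=B^{-1}(G(u)-u')\in C^\infty((0,\tau);X_2)$, so $u$ is a solution.

Every solution is mild. The same Lipschitz estimate, used on successive short intervals, shows that mild solutions are unique. Thus there is a unique maximal solution. Since $\tau$ depends only on $R$, a solution that is bounded on a finite interval can be continued beyond it.

(ii) As $G(u)\in C([0,T];X_0)$, maximal regularity puts $u$ in the stated space. Any function in that space which solves the problem is continuous in $Z_q\emb X_1$. It is therefore a mild solution and equals $u$.
\end{proof}

\section{Analysis on conic manifolds}

\subsection{Mellin-Sobolev spaces}\label{spaces}

Fix a cut-off function $\omega=\omega(x)$, supported in the collar and equal to $1$ near $x=0$. The space $\Cw$ consists of the functions $\omega(x)a(y)$ with $a$ locally constant on $\partial\mathcal B$. For $s\ge0$ and $\beta\in\mathbb R$, the space $\cH_p^{s,\beta}$ consists of all $v\in H^s_{p,\mathrm{loc}}(\B^\circ)$ such that
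$$
(r,y)\mapsto e^{(\beta-\frac{n+1}2)r}(\omega v)(e^{-r},y)\quad\text{belongs to}\quad H_p^s(\mathbb R\times\partial\mathcal B).
$$
For integer $s$ this says that
\begin{equation}\label{integer}
x^{\frac{n+1}2-\beta}(x\partial_x)^j\partial_y^\alpha(\omega v)\in L^p\big(\tfrac{dx}x\,dy\big),\qquad j+|\alpha|\le s.
\end{equation}
These are UMD spaces, and Hilbert spaces if $p=2$. They decrease as $s$ or $\beta$ increases, and $\cH_2^{0,0}=L^2(\B)$. The Laplacian maps $\cH_p^{s+2,\beta+2}$ continuously to $\cH_p^{s,\beta}$. We write $\cH_p^{\infty,\beta}=\bigcap_s\cH_p^{s,\beta}$. Three further facts are needed.

\begin{enumerate}
\item[(M1)] Let $s>\frac{n+1}p$. Then every $v\in\cH_p^{s,\beta}$ is continuous on $\B^\circ$, and $|v|\le Cx^{\beta-\frac{n+1}2}\|v\|_{\cH_p^{s,\beta}}$ near the boundary \cite[Corollary 2.5]{RS1}. If also $\beta\ge\frac{n+1}2$, then $\cH_p^{s,\beta}$ is a Banach algebra up to an equivalent norm \cite[Lemma 3.2]{RS3}.
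\item[(M2)] By \eqref{integer}, a finite sum
\begin{equation}\label{powers}
\omega(x)\sum_{\rho,k}a_{\rho k}(y)\,x^{-\rho}\log^kx,\qquad 0\ne a_{\rho k}\in C^\infty(\partial\mathcal B),
\end{equation}
belongs to $\cH_p^{s,\beta}$ if and only if $\re\rho<\frac{n+1}2-\beta$ for all its exponents $\rho$.
\item[(M3)] If $0<\theta<1$ and $(s,\beta)=(1-\theta)(s_0,\beta_0)+\theta(s_1,\beta_1)$, then for all $\varepsilon>0$
$$
\cH_p^{s+\varepsilon,\beta+\varepsilon}\emb(\cH_p^{s_0,\beta_0},\cH_p^{s_1,\beta_1})_{\theta,q}\emb\cH_p^{s-\varepsilon,\beta-\varepsilon};
$$
see \cite[Lemma 5.4]{CSS} and \cite[Lemma 3.6]{RS3}.
\end{enumerate}

Every $\gamma\in\Gamma$ satisfies $\gamma<\frac{n+1}2<\gamma+2$. By (M2), $\Cw\subset\cH_p^{\infty,\gamma}$ and the sum defining $X_1^\kappa$ is direct. By (M1), if $\kappa$ is admissible, then $X_1^\kappa$ is a Banach algebra and embeds into $C(\B)$.

\subsection{The Laplacian and the bi-Laplacian}

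The conormal symbol $z^2-(n-1)z+\Delta_{h(0)}$ of $\Delta$ fails to be invertible exactly at the points $q_j^\pm=\frac{n-1}2\pm\sqrt{(\frac{n-1}2)^2-\lambda_j}$. The following is a consequence of the bounded $H_\infty$-calculus of Schrohe and Seiler \cite[Theorems 5.2, 6.5 and 6.7]{SS}.

\begin{theorem}\label{linear}
For every triple $\kappa$ and all sufficiently large $c>0$, the operator $A=c-\Delta$ in $X_0^\kappa$ with domain $X_1^\kappa$ satisfies \eqref{bip}.
\end{theorem}

Condition (E2) of \cite{SS} leaves out the finitely many $\gamma\in\Gamma$ for which $\frac{n+1}2-\gamma$ is one of the $q_j^+$. These are covered by taking nearby weights $\gamma_0<\gamma<\gamma_1$. The resolvents for $\gamma_1$ are restrictions of those for $\gamma_0$. Stein interpolation with the multipliers $x^z$ shows that $X_0^\kappa$ and $X_1^\kappa$ are complex interpolation spaces between their counterparts for $\gamma_0$ and $\gamma_1$. So invertibility and both bounds in \eqref{bip} carry over to $\gamma$.

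Elliptic regularity follows from the invertibility of $c-\Delta$ alone.

\begin{lemma}\label{elliptic}
Let $\kappa=(s,p,\gamma)$ and $\kappa'=(s',p',\gamma')$ be triples. If $\kappa'=(s+2,p,\gamma)$, or if $s\ge s'+\frac{n+1}p$, then $X_2^\kappa\emb X_1^{\kappa'}$.
\end{lemma}

\begin{proof}
In both cases $X_1^\kappa\emb X_0^{\kappa'}$. This is clear in the first case. In the second, (M1) shows that the derivatives $(x\partial_x)^j\partial_y^\alpha$ of order at most $\lceil s'\rceil$ of a function in $X_1^\kappa$ are bounded, and \eqref{integer} applies because $\gamma'<\frac{n+1}2$.

Choose $\gamma''\in\Gamma$ below $\gamma$ and $\gamma'$, and put $\kappa''=(0,\min\{p,p'\},\gamma'')$. By \eqref{integer} and H\"older's inequality, $X_1^{\kappa''}$ contains $X_1^\kappa$ and $X_1^{\kappa'}$. Take $c$ large enough for both $\kappa'$ and $\kappa''$ in Theorem \ref{linear}. If $v\in X_2^\kappa$, then $(c-\Delta)v\in X_1^\kappa\emb X_0^{\kappa'}$. Hence $(c-\Delta)v=(c-\Delta)w$ for some $w\in X_1^{\kappa'}$ with $\|w\|_{X_1^{\kappa'}}\le C\|v\|_{X_2^\kappa}$. Since $c-\Delta$ is injective on $X_1^{\kappa''}$, we have $v=w$.
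\end{proof}

Let $\cD_{\min}$ be the domain of the closure of $\Delta^2|_{C_c^\infty(\B^\circ)}$ in $X_0^\kappa$, and let $\cD_{\max}=\{v\in X_0^\kappa\mid\Delta^2v\in X_0^\kappa\}$. The general theory of elliptic cone operators (see \cite{Le} and \cite[Section 3]{SS}) gives
\begin{equation}\label{minmax}
\cH_p^{s+4,\gamma+4}\emb\cD_{\min}\emb\bigcap_{\varepsilon>0}\cH_p^{s+4,\gamma+4-\varepsilon},\qquad\cD_{\max}=\cD_{\min}\oplus\cE_{\max}.
\end{equation}
The last sum is direct. The finite dimensional space $\cE_{\max}$ is determined by $h(\cdot)$ and $\gamma$, and consists of functions \eqref{powers} with $\re\rho\ge\frac{n-7}2-\gamma$. The resulting description of $X_2^\kappa$ is known, see \cite{RS2} and \cite[Section 3]{Ro}, and we recall why it holds.

\begin{lemma}\label{domain}
There is a direct decomposition $X_2^\kappa=\cD_{\min}\oplus\Cw\oplus\cE_{\Delta^2,\gamma}$, where $\cE_{\Delta^2,\gamma}\subset\cE_{\max}$ does not depend on $s$ and $p$. Its elements have the form \eqref{powers} with $\frac{n-7}2-\gamma\le\re\rho<\frac{n-3}2-\gamma$ and $k\le3$. If $h$ is constant, the pairs $(\rho,k)$ that occur are determined by $\gamma$ and the $\lambda_j$.
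\end{lemma}

\begin{proof}
Since $\Cw\subset X_2^\kappa$, we have $X_2^\kappa=W\oplus\Cw$ with $W=X_2^\kappa\cap\cH_p^{s+2,\gamma+2}$. The bi-Laplacian with domain $X_2^\kappa$ is closed, so $\cD_{\min}\subset W\subset\cD_{\max}$. The decomposition therefore holds with $\cE_{\Delta^2,\gamma}=W\cap\cE_{\max}$.

An element $e\in\cE_{\max}$ lies in $W$ if and only if $e\in\cH_p^{s+2,\gamma+2}$ and $\Delta e\in X_1^\kappa$. By (M2) and Taylor expansion of the coefficients of $\Delta$, these are conditions on the expansions of $e$ and $\Delta e$ that do not involve $s$ or $p$. The first one says that $\re\rho<\frac{n-3}2-\gamma$.

On the $\lambda_j$-eigenspace, the conormal symbol of $\Delta^2$ is a polynomial with zeros $q_j^\pm$ and $q_j^\pm-2$, each at most double. Our strip contains at most two exponents, $\rho$ and $\rho-1$, from each class modulo $\mathbb Z$. Comparing coefficients in $\Delta^2e\in X_0^\kappa$ gives $k\le1$ for the first and $k\le1+2$ for the second. If $h$ is constant, all these conditions split over the eigenspaces into conditions that involve only $n$, $\gamma$ and $\lambda_j$.
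\end{proof}

Let $\delta_*>0$ be the minimum of $2$ and the numbers $\frac{n-3}2-\gamma-\re\rho$, where $\rho$ runs over the exponents in $\cE_{\Delta^2,\gamma}$. By Lemma \ref{domain}, \eqref{minmax} and (M2),
\begin{equation}\label{delta}
X_2^\kappa\emb\cH_p^{s+4,\gamma+2+\delta}\oplus\Cw\qquad\text{for }0<\delta<\delta_* .
\end{equation}
As in \cite{LR1}, the constant $\delta_0$ of Theorem \ref{main} may be any number in $(0,\delta_*)$.

\section{Solutions of the Cahn-Hilliard equation}

\subsection{Short time existence and smoothing}

Let $\kappa$ be admissible and let $A=c-\Delta$ be as in Theorem \ref{linear}. Equation \eqref{CH} is \eqref{ACP} with
$$
B=A^2,\qquad G(u)=\Delta(u^3-u)-2c\Delta u+c^2u .
$$
Since $X_1^\kappa$ is a Banach algebra, $G:X_1^\kappa\to X_0^\kappa$ is a continuous polynomial, and Proposition \ref{local} applies. We call the solutions in the sense of Section \ref{abstract} \emph{$\kappa$-solutions}. This notion does not depend on $c$. On open intervals it does not depend on $\kappa$ either.

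\begin{proposition}[Smoothing]\label{smoothing}
Let $\kappa$ and $\kappa'$ be admissible, and let $u$ be a $\kappa$-solution on an open interval $I$. Then $u$ and $\mu=-\Delta u+u^3-u$ belong to $C^\infty(I;X_2^{\kappa'})$. In particular, $u$ is a $\kappa'$-solution on $I$.
\end{proposition}

\begin{proof}
By definition and the algebra property, $u,\mu\in C^\infty(I;X_1^\kappa)$. For any admissible triple $\nu$ we have
$$
u,\mu\in C^\infty(I;X_1^\nu)\quad\Longrightarrow\quad u,\mu\in C^\infty(I;X_2^\nu),
$$
because both right hand sides in \eqref{system} then lie in $C^\infty(I;X_1^\nu)$. Alternating this implication with the first case of Lemma \ref{elliptic} gives $u,\mu\in C^\infty(I;X_2^{(s+2m,p,\gamma)})$ for all $m\in\mathbb N$. For large $m$, the second case of the lemma gives $u,\mu\in C^\infty(I;X_1^{\kappa'})$. Now use the implication once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts {\em (i)} and {\em (ii)}]
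Lemma \ref{domain} and \eqref{minmax} give \eqref{bilap}. Since $X_2^\kappa$ contains $\cH_p^{s+4,\gamma+4}$ and $\Cw$, (M3) gives \eqref{data}.

By \eqref{reit}, $Z_q\emb X_1^\kappa\emb C(\B)$. Proposition \ref{local} thus provides a maximal $\kappa$-solution $u$, which for every $T<T_{\max}$ is the only solution in the class \eqref{MR}. Proposition \ref{smoothing} gives the first assertion in \eqref{smooth}, and Lemma \ref{domain} with \eqref{minmax} gives the second.

By \eqref{trace}, $u\in C([0,T];Z_q)$. For $p=q=2$ this is \eqref{cont}, since $Z_2=X_1^\kappa$. For $q>2$, choose $\delta\in(\delta_0,\delta_*)$. The sums in \eqref{delta} and in $X_1^\kappa$ are direct with the same projection onto $\Cw$, so they can be interpolated summand by summand. By \eqref{reit} and (M3),
\begin{align*}
Z_q=(X_2^\kappa,X_1^\kappa)_{\frac2q,q}&\emb\big(\cH_p^{s+4,\gamma+2+\delta},\cH_p^{s+2,\gamma+2}\big)_{\frac2q,q}\oplus\Cw\\
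&\emb\cH_p^{s+4-\frac4q-\varepsilon,\gamma+2+\delta(1-\frac2q)-\varepsilon}\oplus\Cw .
\end{align*}
For small $\varepsilon$ the last weight exceeds $\gamma+2+\delta_0(1-\frac2q)$, which proves \eqref{cont}. For small $\varepsilon$ the target space in \eqref{cont} also embeds into $X_1^\kappa$, and hence into $C(\B)$.
\end{proof}

\subsection{Long time existence}

We first justify integration by parts.

\begin{lemma}\label{green}
Let $\kappa$ be a triple with $s>\frac{n+1}p$. Then
$$
\int_\B\langle\nabla v,\nabla w\rangle=-\int_\B v\,\Delta w,\qquad v,w\in X_1^\kappa,
$$
and both sides are bounded bilinear forms on $X_1^\kappa$.
\end{lemma}

\begin{proof}
Put $\eta=\gamma+2-\frac{n+1}2>0$. By (M1), elements of $X_1^\kappa$ are $C^2$ on $\B^\circ$, and near the boundary
$$
|w|+x^{1-\eta}|\nabla w|+x^{2-\eta}|\Delta w|\le C\|w\|_{X_1^\kappa}.
$$
The Riemannian measure is comparable to $x^n\,dx\,dy$ with $n\ge1$, so both forms are bounded. Apply the divergence theorem on the complement of $\{x<r\}$. The boundary term is $O(r^{n+\eta-1})$ and tends to zero with $r$.
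\end{proof}

\begin{proposition}[A priori estimate]\label{apriori}
Let $\kappa$ be admissible and let $u$ be a real valued $\kappa$-solution on an open interval. Then
$$
L=\tfrac12\|\nabla u\|^2+\tfrac14\|u^2-1\|^2+2\|\nabla\mu\|^2
$$
is finite and nonincreasing, and
\begin{equation}\label{bound}
\|u\|^2\le L+2\operatorname{vol}(\B),\qquad\|\Delta u\|^2\le3L .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{smoothing}, $u$ and $\mu$ are smooth functions of $t$ with values in a space to which Lemma \ref{green} applies. We may therefore differentiate under the integral and integrate by parts. Using $u'=\Delta\mu$ we obtain the energy identity
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\tfrac12\|\nabla u\|^2+\tfrac14\|u^2-1\|^2\Big)=\int_\B\mu u'=-\|\nabla\mu\|^2 .
\end{equation}
Since $\mu'=-\Delta u'+(3u^2-1)u'$, we also have
\begin{align*}
\frac12\frac{d}{dt}\|\nabla\mu\|^2=-\int_\B\mu'u'&\le\|u'\|^2-\|\nabla u'\|^2\\
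&=-\int_\B\langle\nabla u',\nabla\mu\rangle-\|\nabla u'\|^2\le\frac14\|\nabla\mu\|^2 .
\end{align*}
Multiplying by $4$ and adding \eqref{energy} gives $L'\le0$.

The first bound in \eqref{bound} follows from $u^2\le\frac14(u^2-1)^2+2$. For the second, multiply the first equation in \eqref{system} by $\Delta u$ and integrate:
\[
\|\Delta u\|^2=\int_\B(1-3u^2)|\nabla u|^2+\int_\B\langle\nabla\mu,\nabla u\rangle\le\|\nabla u\|^2+\|\nabla\mu\|\,\|\nabla u\|\le3L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\em (iii)}]
Since $n\le2$, the interval $\Gamma$ contains a weight $\gamma_*\le0$, and the triple $\kappa_*=(0,2,\gamma_*)$ is admissible. Moreover $L^2(\B)\emb X_0^{\kappa_*}$, so Theorem \ref{linear} gives
\begin{equation}\label{graph}
\|w\|_{X_1^{\kappa_*}}\le C\big(\|w\|+\|\Delta w\|\big),\qquad w\in X_2^{\kappa_*}.
\end{equation}

Let $u$ be the maximal $\kappa$-solution and fix $t_0\in(0,T_{\max})$. By Proposition \ref{smoothing}, $u$ is a $\kappa_*$-solution on $[t_0,T_{\max})$. Let $v$ be its maximal continuation as a $\kappa_*$-solution. Both $u$ and $v$ are real valued, by uniqueness and because the equation is invariant under complex conjugation. By Proposition \ref{apriori} and \eqref{graph}, $v$ is bounded in $X_1^{\kappa_*}$. It therefore exists on $[t_0,\infty)$, by Proposition \ref{local}(i).

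By Proposition \ref{smoothing} again, $v$ is a $\kappa$-solution on $(t_0,\infty)$. It continues $u$, so $T_{\max}=\infty$, and part (ii) was proved for every $T<T_{\max}$. Finally, $u$ is bounded in $X_1^\kappa$ on $[0,t_0]$ and in $X_1^{\kappa_*}$ on $[t_0,\infty)$, and both spaces embed into $C(\B)$.
\end{proof}

\end{document}
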